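\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Szeg\H{o} asymptotics for non-smooth test functions]{Szeg\H{o} asymptotics on polytopes for non-smooth test functions, and entanglement entropy}
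\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the higher order Szeg\H{o} trace asymptotics on polytopes to non-smooth test functions, and we determine the order at which they break down. Let $T_{NP}$ be the truncation to a dilated $d$-dimensional polyhedron of a self-adjoint Toeplitz, Wiener--Hopf, or stationary random operator with rapidly decaying kernel. If $h$ has singularities of order $\gamma$, then the expected trace of $h(T_{NP})$ is a polynomial in $N$ up to $O(N^{d-1-\gamma+\varepsilon})$. For the R\'enyi entropy of order $\alpha$ of a truncated projection, the remainder is $O(N^{d-2-2\alpha+\varepsilon})$. Both exponents are optimal.

In particular, the von Neumann entanglement entropy of band insulators, of Anderson insulators (in the mean) and of filled Landau levels has a complete expansion in dimensions $d\leq 3$, whose constant term is a sum over the corners. In every dimension $d\geq 4$ there are a projection of finite range and a lattice polyhedron for which no complete expansion exists.
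\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

When a homogeneous system is confined to a large region, its spectral invariants are expected to split into contributions of the bulk, of the boundary, of the edges, and so on down to the corners. Theorems of Szeg\H{o} type make this precise. Given a translation invariant operator $A$ on $\bZ^d$ or $\bR^d$, a region $P$ and a \emph{test function} $h$, they describe the behavior for $N\to\infty$ of
\[
\tr h(T_{NP}),\qquad T_X:=\chi_XA\chi_X,
\]
where $\chi_X$ denotes multiplication by the indicator function of $X$. If $A$ is the identity on $\bZ^d$, this is the problem of counting the lattice points of $NP$. If $A$ is the Fermi projection of a system of free fermions and $h$ is one of the functions
\begin{equation}\label{renyi}
h_\alpha(t)=\frac{\log\left(t^\alpha+(1-t)^\alpha\right)}{1-\alpha}\quad(\alpha>0,\ \alpha\neq1),\qquad h_1(t)=-t\log t-(1-t)\log(1-t),
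\end{equation}
one obtains the R\'enyi, resp., von Neumann \emph{entanglement entropy} of $NP$.

\medskip

For smooth or analytic $h$, many terms are known. Two-term formulae for polytopes are due to Widom \cite{W1} and Doktorskii \cite{Do}, and Widom \cite{W2} gave a complete expansion for smooth domains. Expansions with $d+1$ terms were found for boxes by Seghier \cite{Se} and Thorsen \cite{Th}, for cubes and ergodic operators by Dietlein \cite{Di}, and for polygons by Pfirsch \cite{Pf}.

However, $h_\alpha$ is not smooth on $[0,1]$ unless $\alpha\in\{2,3,\dots\}$. For test functions with such singularities, Sobolev \cite{So} proved a two-term formula for Wiener--Hopf operators, with remainder $o(N^{d-1})$. The surface term of the entropy was obtained for the Anderson model by Elgart--Pastur--Shcherbina \cite{EPS}, and for Landau levels by Charles--Estienne \cite{CE} and Leschke--Sobolev--Spitzer \cite{LSS}. In the physics literature, the entropy of an insulator is expected to have further local terms, including a constant for each corner; see, e.g., \cite{GTV,RS}. As pointed out by Bollmann \cite[Sect.~1]{Bo}, it has remained an open problem to carry the Szeg\H{o} expansion beyond the second term for non-smooth test functions.

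\medskip

In this paper we solve this problem for polyhedra, in all dimensions. The expansion does continue beyond the second term, but in general only by a number of orders equal to the regularity of $h$. We now describe the setting and the results.

\subsection{Polyhedra, operators and test functions}
Let $G=\bZ^d$ with counting measure, or $G=\bR^d$ with Lebesgue measure. By a \emph{polyhedron} we mean the union $P$ of a finite simplicial complex $\cT$ in $\bR^d$ of pure dimension $d$, with vertices in $G$. Convexity is not required. The dilation factor $N$ is an integer if $G=\bZ^d$, and a real number otherwise. For $x\in\bZ^d$ we write $\chi_x$ for the indicator function of the cell $x+[0,1)^d$, and $\|\cdot\|_q$ denotes the Schatten (quasi-)norm.

\begin{df}\label{defloc}
Let $I\ni0$ be a compact interval. A random self-adjoint operator $A$ on $L^2(G;\bC^\nu)$ with spectrum in $I$ is \emph{localized} if the following conditions hold.
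\begin{enumerate}
\item[(L1)] $A$ has a continuous kernel $a(x,y)$, and both $|a(x,y)|$ and $\|\chi_xA\chi_y\|_1$ are bounded by a deterministic constant.
\item[(L2)] For each $z\in G$ there is a measurable function $u_z$ of modulus one such that the kernels $a(x+z,y+z)$ and $u_z(x)a(x,y)\overline{u_z(y)}$ have the same law.
\item[(L3)] For all $0<q\leq1$ and $M>0$ one has $\bE\|\chi_xA\chi_y\|_q^q\leq C_{q,M}(1+|x-y|)^{-M}$.
\end{enumerate}
\end{df}

\begin{example}\label{exs}
On $\bZ^d$, condition (L1) is automatic and (L3) means that $\bE|a(x,y)|$ decays faster than any power of $|x-y|$. This covers block Toeplitz operators with smooth Hermitian symbol, and in particular the Fermi projections of band insulators. It also covers the Fermi projection of the Anderson model in the regime of exponential localization of \cite{AG}. On $\bR^d$, the $q$-norm of a smooth kernel on a pair of cells is bounded by finitely many of its derivatives, as one sees by expanding it in a Fourier series. Hence Fourier multipliers with a Hermitian Schwartz symbol are localized, and so is the projection onto finitely many Landau levels in $\bR^2$. \qed
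\end{example}

\begin{df}
For $\gamma>0$, let $\cV^\gamma(I)$ be the space of continuous functions $h:I\to\bR$ with $h(0)=0$ for which there are polynomials $f_n$ of degree at most $n$ with $\Var_I(h-f_n)=O(n^{-\gamma})$. Here $\Var_I$ denotes the total variation on $I$.
\end{df}

By Lemma \ref{jackson}, such a function may have singularities $|t-t_0|^\gamma$ in the interior of $I$ and $|t-t_0|^{\gamma/2}$ at the endpoints. Moreover, $h_\alpha\in\cV^\gamma([0,1])$ for every $\gamma<2\alpha$.

\subsection{Trace asymptotics}
We set $F_h(N):=\bE\tr h(T_{NP})$. In the sums below, $k$ runs over non-negative integers.

\begin{thm}\label{main1}
Let $A$ be a localized operator, $P$ a polyhedron, and $h\in\cV^\gamma(I)$. Then there are constants $a_k$ such that, for every $\varepsilon>0$,
\[
F_h(N)=\sum_{d-1-\gamma<k\leq d}a_kN^k+O\left(N^{d-1-\gamma+\varepsilon}\right).
\]
\end{thm}

For projections one gains a further power of $N$.

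\begin{thm}\label{main2}
Let $d\geq2$, let $A$ be a localized orthogonal projection and $P$ a polyhedron, and let $h\in\cV^\gamma([0,1])$ satisfy $h(1-t)=h(t)$. Then there are constants $a_k$ such that, for every $\varepsilon>0$,
\[
F_h(N)=\sum_{d-2-\gamma<k\leq d-1}a_kN^k+O\left(N^{d-2-\gamma+\varepsilon}\right).
\]
\end{thm}

Whenever one of these expansions reaches the constant term, this term has the form
\begin{equation}\label{corners}
a_0=\sum_v\beta(C_v).
\end{equation}
Here $C_v$ is the tangent cone of $P$ at the vertex $v$, and the function $\beta$ depends only on $A$ and $h$; see Proposition \ref{local}.

Neither exponent can be lowered, even for deterministic operators of finite range.

\begin{thm}\label{main3}
Let $G=\bZ^d$.
\begin{enumerate}
\item[(a)] Suppose that $\gamma>0$ is not an even integer. Let $A$ have symbol $\cos\theta_1$, and let $P=[0,1]^d$ and $h(t)=|t|^\gamma$. Then $F_h(N)$ is not of the form ``polynomial $+\ o(N^{d-1-\gamma})$''.
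\item[(b)] For each $d\geq2$ there are a translation invariant projection of finite range and a polyhedron such that, for every positive $\alpha\notin\{2,3,\dots\}$, the function $F_{h_\alpha}(N)$ is not of the form ``polynomial $+\ o(N^{d-2-2\alpha})$''.
\end{enumerate}
\end{thm}

\subsection{Entanglement entropy}
Write $S_\alpha(NP):=F_{h_\alpha}(N)$. Theorems \ref{main2} and \ref{main3}(b) yield the following.

\begin{cor}
Let $d\geq2$ and $\alpha>0$. The entropy $S_\alpha(NP)$ is a polynomial in $N$ up to $o(1)$, for all localized projections and all polyhedra, if and only if $2\alpha>d-2$ or $\alpha\in\{2,3,\dots\}$. For the von Neumann entropy, this holds if and only if $d\leq3$.
\end{cor}

In particular, for all the projections of Example \ref{exs} we get
\begin{align*}
S_\alpha(NP)&=a_1N+\sum_v\beta(C_v)+O(N^{-2\alpha+\varepsilon})&&(d=2,\ \alpha>0),\\
S_1(NP)&=a_2N^2+a_1N+\sum_v\beta(C_v)+O(N^{-1+\varepsilon})&&(d=3).
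\end{align*}
Similarly, Theorem \ref{main1} applies to the local von Neumann entropy of the free Fermi gas in $\bR^d$ at positive temperature. It gives the corner term for $d=2$ and the edge term for $d=3$.

Let us also state what is not proved here. We do not treat curved boundaries, and we do not decide whether the factor $N^\varepsilon$ can be removed. The polyhedron in Theorem \ref{main3}(b) is not convex. A cube can be used instead if $d-2-2\alpha$ is not a non-negative integer (Remark \ref{cube}), but this leaves open whether $S_1$ has a longer expansion on convex polytopes of dimension $d\geq4$.

\subsection{Method}
We write $h$ as a series of polynomials of degrees $p=2^j$ and total variation $O(p^{-\gamma})$. As in the work of Kac \cite{Ka}, the trace of a polynomial in $T_{NP}$ is a sum over closed paths, each weighted by the number of its translates inside $NP$. For $p$ slightly smaller than $N$, the paths that matter are small compared with $NP$, and Brion's localization at the vertices \cite{Br} shows that this number is exactly a polynomial in $N$. For larger $p$ we keep only the leading term. The error is then controlled, through interlacing of eigenvalues, by the total variation of the polynomial, with a loss of only $p^\varepsilon$. The division at $p\approx N$ is analogous to the Tauberian method for Riesz means of elliptic operators, cf.\ \cite{Hor}.

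\section{Preliminaries}\label{prelim}

This section gathers the tools used below. Subsection \ref{sspoly} deals with polyhedra and Brion's theorem, Subsection \ref{sspert} with perturbation estimates for polynomials of operators, and Subsection \ref{ssapp} with polynomial approximation. The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $P$, $I$, $h$, the bounds in Definition \ref{defloc} and the exponents $q,M,\varepsilon$. They never depend on $N$ or on the degree $p$.

\subsection{Polyhedra and generating functions}\label{sspoly}
For a simplex $\tau$, let $L_\tau$ be the linear space parallel to its affine hull.

\begin{lem}\label{geom}
There are $\rho_0,C_0>0$ with the following property. Let $B$ be a closed ball of radius $\rho\leq\rho_0N$ which meets $NP$. Then the intersection $\tau$ of all simplices of $N\cT$ meeting $B$ is a non-empty simplex, at distance at most $C_0\rho$ from the center of $B$. Moreover, $\sigma\cap B=(\sigma+L_\tau)\cap B$ for each simplex $\sigma$ of $N\cT$ meeting $B$.
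\end{lem}

\begin{proof}
We may take $N=1$. By compactness, simplices with empty intersection cannot all meet a small ball. For simplices $\sigma_i$ with non-empty intersection, Hoffman's inequality \cite{Hof} gives $\dist(y,\bigcap\sigma_i)\leq C_0\max_i\dist(y,\sigma_i)$. This proves the first assertion.

Next, join a point of $\sigma\cap B$ to a point of $(\sigma+L_\tau)\cap B$ by a segment. Along it, the barycentric coordinates belonging to the vertices of $\sigma$ outside $\tau$ are non-negative. If the coordinate of a vertex of $\tau$ vanished somewhere on the segment, then at the first such point $B$ would meet a face of $\sigma$ not containing $\tau$. This is impossible, so the segment lies in $\sigma$.
\end{proof}

A \emph{polyhedral set} is a Boolean combination of finitely many half-spaces, taken to be rational if $G=\bZ^d$. Its \emph{tangent cone} $C_y(Y)$ at a point $y$ is the cone for which $Y$ and $y+C_y(Y)$ agree near $y$. We use the following result of Brion, Lawrence and Khovanskii--Pukhlikov; see \cite{Br,Ba}. It is usually stated for convex polyhedra, and it extends to polyhedral sets by linearity.

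\begin{thm}\label{brion}
One can attach to each polyhedral set $Y$ a meromorphic function $\cS(Y)$ on $\bC^d$, depending linearly on the indicator function of $Y$, such that:
\begin{enumerate}
\item[(a)] $\cS(Y)(z)=\int_{Y\cap G}e^{\langle z,x\rangle}dx$ if $Y$ is bounded;
\item[(b)] $\cS(x+Y)(z)=e^{\langle z,x\rangle}\cS(Y)(z)$ for $x\in G$;
\item[(c)] $\cS(Y)=0$ if $Y$ is invariant under the translations along a line;
\item[(d)] $\cS(Y)=\sum_{y\in\bR^d}\cS(y+C_y(Y))$, with finitely many non-zero terms.
\end{enumerate}
For generic $\zeta\in\bC^d$, the function $t\mapsto\cS(Y)(t\zeta)$ has a pole of order at most $d$ at $t=0$.
\end{thm}

\subsection{Perturbation estimates}\label{sspert}
We call a real polynomial $g$ \emph{normalized of degree $p$} on $I$ if $\deg g\leq p$, $g(0)=0$ and $\Var_Ig\leq1$. Then $|g|\leq1$ on $I$, and $|g'|\lesssim p^2$ on $I$ by Markov's inequality. Recall also that $\|\cdot\|_q^q$ is subadditive for $0<q\leq1$.

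\begin{lem}\label{pert}
Let $g$ be normalized of degree $p$ on $I$, and let $S,S'$ be self-adjoint trace class operators.
\begin{enumerate}
\item[(a)] If their spectra lie within distance $p^{-2}$ of $I$, then $\|g(S)-g(S')\|_1\lesssim p^3\|S-S'\|_1$.
\item[(b)] If their spectra lie in $I$, then $|\tr g(S)-\tr g(S')|\lesssim p^{2q}\|S-S'\|_q^q$ for $0<q\leq1$.
\end{enumerate}
\end{lem}

Part (b) is a form of the singular value bounds for the spectral shift function, cf.\ \cite{CHN}.

\begin{proof}
(a) After an affine change of variable taking $I$ to $[-1,1]$, the polynomial $g$ is a combination of the Chebyshev polynomials $\mathsf T_0,\dots,\mathsf T_p$ with bounded coefficients. The three-term recurrence gives
\[
\mathsf T_k(S)-\mathsf T_k(S')=\mathsf U_{k-1}(S)(S-S')+2\sum_{i=1}^{k-1}\mathsf U_{k-1-i}(S)(S-S')\mathsf T_i(S'),
\]
where the $\mathsf U_i$ are the Chebyshev polynomials of the second kind. Within distance $O(p^{-2})$ of $[-1,1]$ one has $|\mathsf T_i|\lesssim1$ and $|\mathsf U_i|\lesssim p$ for $i\leq p$. The estimate follows.

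(b) Extend $g|_I$ to $\bR$ by constants, so that $\int|g'|\leq1$ and $|g'|\lesssim p^2$. Suppose first that the dimension is finite. Under a perturbation of rank one and norm $s$ the eigenvalues interlace, so they move through intervals with disjoint interiors and total length $s$. The trace of $g$ therefore changes by $O(\min(1,p^2s))$. Now pass from $S'$ to $S$ by adding the rank one terms of the spectral decomposition of $S-S'$ one at a time. The total change is
\[
\lesssim\sum_j\min\left(1,p^2s_j(S-S')\right)\leq p^{2q}\|S-S'\|_q^q.
\]
In general, compress $S$ and $S'$ by finite rank projections increasing to the identity. This does not increase the singular values of $S-S'$. The compressions converge in trace norm, and $S\mapsto\tr g(S)$ is continuous in this norm because $g$ is Lipschitz.
\end{proof}

\subsection{Polynomial approximation}\label{ssapp}

\begin{lem}\label{jackson}
Let $h$ be continuous on $I$ and smooth outside a finite set, with $h(0)=0$. Suppose that, near each singular point $t_0$, it is the sum of a smooth function and a function $r$ with
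\[
|r^{(k)}(t)|\leq C_k|t-t_0|^{\mu-k}\qquad(k\geq1),
\]
where $\mu=\gamma$ if $t_0$ is an interior point and $\mu=\gamma/2$ if $t_0$ is an endpoint. Then $h\in\cV^\gamma(I)$.
\end{lem}

\begin{proof}
Identify $I$ with $[-1,1]$ and put $H(\theta)=h(\cos\theta)$. By the chain rule, after subtracting a smooth function, $|H^{(k)}|\lesssim\delta^{\gamma-k}$ for $k\geq1$, where $\delta$ is the distance to the singular set. Multiply $H'$ by a smooth cut-off at scale $1/n$ which vanishes for $\delta\leq1/n$ and equals one for $\delta\geq2/n$. This changes $H'$ by $O(n^{-\gamma})$ in $L^1$. For $k>\gamma$, the $k$-th derivative of the product has $L^1$-norm $O(n^{k-\gamma})$.

By Jackson's theorem in $L^1$, the function $H'$ is thus within $O(n^{-\gamma})$ of a trigonometric polynomial of degree at most $n$, which we may take to be odd. Its primitive is a polynomial $f_n$ in $\cos\theta$, and $\Var_I(h-f_n)\lesssim n^{-\gamma}$.
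\end{proof}

For $\alpha\neq1$ we have $(1-\alpha)h_\alpha(t)=\alpha\log(1-t)+\log\left(1+t^\alpha(1-t)^{-\alpha}\right)$, so the lemma applies to $h_\alpha$ with $\gamma=2\alpha$. It applies to $h_1$ with any $\gamma<2$, and to smooth functions with every $\gamma$.

\begin{lem}\label{glue}
Let $\kappa\in\bR\setminus\bZ$. Suppose that for all large $n$ there is a polynomial $E_n(N)=\sum_{k=0}^de_{n,k}N^k$ such that
\[
|F(N)-E_n(N)|\lesssim2^{\kappa n}\qquad(2^n\leq N\leq2^{n+2}).
\]
Then $a_k:=\lim_ne_{n,k}$ exists for $k>\kappa$, and $F(N)=\sum_{k>\kappa}a_kN^k+O(N^\kappa)$.
\end{lem}

\begin{proof}
Apply Lagrange interpolation to $E_{n+1}-E_n$ at $d+1$ integers of $[2^{n+1},2^{n+2}]$ with mutual distances $\gtrsim2^n$. This gives $|e_{n+1,k}-e_{n,k}|\lesssim2^{(\kappa-k)n}$. Summing, we get $|a_k-e_{n,k}|\lesssim2^{(\kappa-k)n}$ for $k>\kappa$, and $|e_{n,k}|\lesssim2^{(\kappa-k)n}$ for $k<\kappa$. The assertion follows.
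\end{proof}

\section{Polynomials of low degree via localization at the vertices}\label{low}

In this section we show that $F_g(N)$ is very close to a polynomial in $N$, provided that the degree of $g$ is somewhat smaller than $N$. In Subsection \ref{sstrans} we count the translates of a finite set inside $NP$. In Subsection \ref{sspaths} we apply this to closed paths.

\subsection{Counting translates}\label{sstrans}
For $X\subset\bR^d$ and a finite non-empty set $\Gamma\subset G$, put $X_\Gamma:=\{x\mid x+\Gamma\subset X\}$. We write $C_v=C_v(P)$ for the tangent cones at the vertices of $\cT$.

\begin{prop}\label{count}
There is $C_1>0$ such that, if $\Gamma$ lies in the ball of radius $\rho\geq1$ about the origin and $N\geq C_1\rho$, then
\begin{equation}\label{vertex}
\cS\left((NP)_\Gamma\right)(z)=\sum_ve^{N\langle z,v\rangle}\,\cS\left((C_v)_\Gamma\right)(z).
\end{equation}
Hence, for these $N$, the measure of $(NP)_\Gamma\cap G$ is a polynomial in $N$ of degree at most $d$. For generic $\zeta$, its constant term is the coefficient of $t^0$ in $\sum_v\cS((C_v)_\Gamma)(t\zeta)$.
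\end{prop}

\begin{proof}
The tangent cone of $(NP)_\Gamma$ at $y$ is determined by the intersection of $NP$ with the ball $B$ of radius $2\rho$ about $y$. Suppose that $|y-Nv|>2C_0\rho$ for every vertex $v$. Then either $B$ misses $NP$, or the simplex $\tau$ of Lemma \ref{geom} has positive dimension and $NP$ agrees in $B$ with an $L_\tau$-invariant set. In both cases $y$ does not contribute to the sum in Theorem \ref{brion}(d).

Apply this observation at the point $N'v+y$ of $N'P$, with $N'$ very large. It shows that only points with $|y|\leq2C_0\rho$ contribute to the corresponding sum for $(C_v)_\Gamma$.

If $C_1$ is large, the balls of radius $2(C_0+1)\rho$ about the points $Nv$ are disjoint, and in each of them $NP$ agrees with $Nv+C_v$. So \eqref{vertex} follows from parts (b) and (d) of Theorem \ref{brion}. For the remaining assertions, put $z=t\zeta$ and take the coefficient of $t^0$.
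\end{proof}

\subsection{Closed paths}\label{sspaths}

\begin{prop}\label{lowdeg}
Let $A$ be localized, let $g$ be normalized of degree $p$ on $I$, and let $R\geq1$. There is a polynomial $E$ of degree at most $d$ such that, for every $M$,
\[
|F_g(N)-E(N)|\lesssim p^5N^{4d}R^{-M}\qquad(N\geq8\sqrt d\,C_1pR).
\]
\end{prop}

\begin{proof}
Put $\rho=4\sqrt d\,pR$ and $T=T_{NP}$. For $z\in G$, let $Q_z=z+[0,1)^d$, let $B_z$ be the ball of radius $\rho$ about $z$, and write $S^z=\chi_{B_z}S\chi_{B_z}$ for any operator $S$. We have $F_g(N)=\bE\int_G\tr\left(\chi_{Q_z}g(T)\right)dz$, and we define
\[
E(N):=\bE\int_G\tr\left(\chi_{Q_z}g(T^z)\right)dz.
\]

We first show that $E$ is a polynomial in the stated range. The contribution of a monomial $t^k$ with $k\geq1$ is
\[
\int_{(NP\cap G)^k}\bE\tr\left(a(x_0,x_1)\cdots a(x_{k-1},x_0)\right)w(x_0,\dots,x_{k-1})\,dx_0\cdots dx_{k-1},
\]
where $w$ is the measure of the set of $z$ such that $x_0\in Q_z$ and all $x_i\in B_z$. The integrand is bounded, and it vanishes unless all $|x_i-x_0|\leq2\rho$. It is invariant under simultaneous translation of the $x_i$, since the phases in (L2) cancel along a closed path. Therefore
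\begin{equation}\label{loops}
E(N)=\int\left|(NP)_\Gamma\cap G\right|d\mu(\Gamma),\qquad\Gamma=\{0,x_1-x_0,\dots,x_{k-1}-x_0\},
\end{equation}
for a finite measure $\mu$ which depends on neither $N$ nor $P$. By Proposition \ref{count}, this is a polynomial of degree at most $d$ for $N\geq2C_1\rho$.

We now estimate the difference. Let $T'$ be the sum of the blocks $\chi_xT\chi_y$ with $|x-y|\leq R$, and put $\delta=\|T-T'\|_1$. By (L3) and (L1),
\[
\bE\,\delta\lesssim N^dR^{-M},\qquad\|T\|_1\lesssim N^{2d}.
\]
The operator $T'$ enlarges supports by at most $R+2\sqrt d$, so that
\[
\chi_{Q_z}g(T')\chi_{Q_z}=\chi_{Q_z}g\left((T')^z\right)\chi_{Q_z}.
\]
If $\delta\leq p^{-2}$, we apply Lemma \ref{pert}(a) to the pairs $T,T'$ and $T^z,(T')^z$, and get
\[
\left|\tr\left(\chi_{Q_z}(g(T)-g(T^z))\right)\right|\lesssim p^3\delta.
\]
If $\delta>p^{-2}$, we apply it to the pair $T,T^z$, and get the bound $p^3N^{2d}\leq p^5N^{2d}\delta$ instead. Only those $z$ for which $Q_z$ meets $NP$ contribute, and they form a set of measure $O(N^d)$. It remains to integrate over $z$ and take expectations.
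\end{proof}

\section{Polynomials of high degree}\label{high}

We next prove one-term formulae whose errors are almost independent of the degree. In Subsection \ref{ssbulk} we treat the volume term by an almost additivity argument. In Subsection \ref{ssfacet} we apply the same argument along the facets, in the case where $A$ is a projection. Throughout, $0<q\leq1$ is fixed and $N\geq2$.

\subsection{The volume term}\label{ssbulk}
Let $m\geq1$, and let $\pi:\bR^d\to\bR^m$ be linear with $\pi(G)\supset\bZ^m$. We call the sets $Z_\lambda=\pi^{-1}(\lambda+[0,1)^m)$, $\lambda\in\bZ^m$, \emph{columns}. Let $K$ be a random self-adjoint operator on $L^2(G;\bC^\nu)$, with spectrum in a compact interval $J\ni0$. For $Y\subset\bZ^m$, let $K_Y$ be its compression to $\bigcup_{\lambda\in Y}Z_\lambda$. We assume that
\begin{equation}\label{columns}
\bE\|\chi_{Z_\lambda}K\chi_{Z_{\lambda'}}\|_q^q\lesssim(1+|\lambda-\lambda'|)^{-m-2},
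\end{equation}
and that, for finite $Y$, the law of the eigenvalues of $K_Y$ is unchanged when $Y$ is translated.

\begin{lem}\label{additive}
Let $g$ be normalized of degree $p$ on $J$, and let $\Delta\subset\bR^m$ be a finite union of $m$-simplices. There is a constant $c$ with $|c|\lesssim p^{2q}$ such that, for $Z=\pi^{-1}(N\Delta)$,
\[
\bE\tr g(\chi_ZK\chi_Z)=cN^m+O\left(p^{2q}N^{m-1}\log N\right).
\]
\end{lem}

\begin{proof}
Put $f(Y)=\bE\tr g(K_Y)$. For a cube $Q\subset\bZ^m$ of side $\ell$, the sum of the right-hand side of \eqref{columns} over $\lambda\in Q$ and $\lambda'\notin Q$ is $O(\ell^{m-1})$. So if $Y$ is a disjoint union of cubes $Q_i$ of sides $\ell_i$, Lemma \ref{pert}(b) gives
\begin{equation}\label{cut}
\Big|f(Y)-\sum_if(Q_i)\Big|\lesssim p^{2q}\sum_i\ell_i^{m-1}.
\end{equation}
Let $f_\ell$ be the value of $f$ on a cube of side $\ell$. Then $|f_1|\lesssim p^{2q}$ and $|f_{2\ell}-2^mf_\ell|\lesssim p^{2q}\ell^{m-1}$. Hence $\ell^{-m}f_\ell$ converges along the powers of two to a limit $c'$, with
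\begin{equation}\label{dyadic}
|c'|\lesssim p^{2q},\qquad|f_\ell-c'\ell^m|\lesssim p^{2q}\ell^{m-1}\qquad(\ell=1,2,4,\dots).
\end{equation}

Decompose $Y=\bZ^m\cap N\Delta$ into maximal dyadic cubes. The convex hull of the parent of such a cube meets the boundary of $N\Delta$. So there are $O((N/\ell)^{m-1})$ maximal cubes of side $\ell$, and only $O(\log N)$ values of $\ell$ occur. By \eqref{cut} and \eqref{dyadic},
\[
f(Y)=c'|Y|+O\left(p^{2q}N^{m-1}\log N\right).
\]
Here $|Y|=\vol(\Delta)N^m+O(N^{m-1})$. Finally, $Z$ differs from $\bigcup_{\lambda\in Y}Z_\lambda$ only within $O(N^{m-1})$ columns. Thus $\bE\|\chi_ZK\chi_Z-K_Y\|_q^q\lesssim N^{m-1}$, and we conclude by Lemma \ref{pert}(b).
\end{proof}

Taking $\pi$ to be the identity, $K=A$ and $\Delta=P$, we obtain:

\begin{prop}\label{bulk}
Let $A$ be localized and let $g$ be normalized of degree $p$ on $I$. Then
\[
F_g(N)=cN^d+O\left(p^{2q}N^{d-1}\log N\right),\qquad|c|\lesssim p^{2q}.
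\]
\end{prop}

\subsection{The surface term for projections}\label{ssfacet}

\begin{prop}\label{surface}
Let $d\geq2$ and let $A$ be a localized projection. Let $g$ be normalized of degree $p$ on $[0,1]$, with $g(1-t)=g(t)$. Then
\[F_g(N)=cN^{d-1}+O\left(p^{2q}N^{d-2}\log N\right),\qquad|c|\lesssim p^{2q}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: passing to the commutator.} For a set $X$, consider the self-adjoint operator $K^X=i[\chi_X,A]$, whose kernel is $i(\chi_X(x)-\chi_X(y))a(x,y)$. With $D=\chi_XA(1-\chi_X)$ we have
\[
(K^X)^2=DD^*\oplus D^*D,\qquad DD^*=T_X-T_X^2.
\]
In particular $\|K^X\|\leq\frac12$. Write $g(t)=\phi(t-t^2)$ and put $\tilde g(s)=\phi(s^2)$. Then $\tilde g$ is normalized of degree $p$ on $J=[-\frac12,\frac12]$, and
\begin{equation}\label{comm}
\tr g(T_{NP})=\tfrac12\tr\tilde g(K^{NP}).
\end{equation}

\emph{Step 2: a single facet.} Let $\sigma$ be a boundary facet, i.e., a $(d-1)$-simplex of $\cT$ contained in exactly one $d$-simplex. Let $H_\sigma$ be the closed half-space bounded by the affine hull of $N\sigma$ which contains the $N$-th dilate of this $d$-simplex. Choose a basis $e_1,\dots,e_d$ of $\bR^d$ with $e_1,\dots,e_{d-1}\in L_\sigma$. If $G=\bZ^d$, choose it to be a basis of $\bZ^d$. Let $\pi_\sigma$ be the projection onto $\partial H_\sigma$ along $e_d$, and put
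\[
Z_\sigma=\pi_\sigma^{-1}(N\sigma),\qquad K_\sigma=\chi_{Z_\sigma}K^{H_\sigma}\chi_{Z_\sigma}.
\]

By (L2), in computing $\bE\tr\tilde g(K_\sigma)$ we may move a vertex of $N\sigma$ to the origin. We then identify $\partial H_\sigma$ with $\bR^{d-1}$ by means of $e_1,\dots,e_{d-1}$. The kernel of $K^{H_\sigma}$ connects only points on opposite sides of $\partial H_\sigma$. If two such points lie in the columns $\lambda,\lambda'$ and have $e_d$-coordinates $k,k'$, their distance is $\gtrsim|\lambda-\lambda'|+|k|+|k'|-O(1)$. Summing (L3) over the cells involved gives \eqref{columns} with $m=d-1$, and the required translation invariance follows from (L2). So Lemma \ref{additive} yields
\begin{equation}\label{onefacet}
\bE\tr\tilde g(K_\sigma)=c_\sigma N^{d-1}+O\left(p^{2q}N^{d-2}\log N\right),\qquad|c_\sigma|\lesssim p^{2q}.
\end{equation}

\emph{Step 3: separating the facets.} Let $W_\sigma$ consist of the points of $Z_\sigma$ which are strictly closer to $N\sigma$ than to any other boundary facet of $N\cT$. These sets are pairwise disjoint. Put $K'_\sigma=\chi_{W_\sigma}K^{H_\sigma}\chi_{W_\sigma}$. We claim that
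\begin{equation}\label{skeleton}
\bE\Big\|K^{NP}-\sum_\sigma K'_\sigma\Big\|_q^q\lesssim N^{d-2},\qquad\bE\|K_\sigma-K'_\sigma\|_q^q\lesssim N^{d-2}.
\end{equation}

Consider a pair $x,y\in G$ at which the kernel of $K^{NP}$ or of some $K_\sigma$ is non-zero, and put $r=1+|x-y|$. Then $x$ and $y$ lie within distance $C_2r$ of a boundary facet, for a constant $C_2$. Indeed, in the first case the segment $[x,y]$ meets the boundary of $NP$. In the second case it meets $\partial H_\sigma$, and $\pi_\sigma(x)\in N\sigma$, so we can take the facet $N\sigma$.

Let $B$ be the ball of radius $C_3r$ about $x$, where $C_3$ is a sufficiently large constant. Call the pair \emph{good} if $C_3r\leq\rho_0N$ and the distance from $x$ to the $(d-2)$-skeleton of $N\cT$ exceeds $C_0C_3r$. For a good pair, the simplex $\tau$ of Lemma \ref{geom} has dimension at least $d-1$. Hence $B$ meets exactly one boundary facet $N\sigma=\tau$, and
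\[
NP\cap B=H_\sigma\cap B,\qquad N\sigma\cap B=\partial H_\sigma\cap B.
\]
Since $C_3$ is large, $\pi_\sigma(x)$ and $\pi_\sigma(y)$ belong to $B$, and it follows that $x,y\in W_\sigma$. So the kernels of $K^{NP}$, $K_\sigma$ and $K'_\sigma$ agree at $(x,y)$, while those belonging to all other facets vanish there.

Thus the two differences in \eqref{skeleton} are supported on pairs of cells containing a pair which is not good. For a given displacement $u\in\bZ^d$, the number of such pairs of cells is $O(N^{d-2}(1+|u|)^d)$. On the cells $x,y$, each difference is a sum of boundedly many operators $\pm i\chi'A\chi''$, with indicator functions $\chi'\leq\chi_x$ and $\chi''\leq\chi_y$. Summing (L3) proves \eqref{skeleton}.

The operators $K'_\sigma$ act on mutually orthogonal subspaces. Hence \eqref{skeleton} and Lemma \ref{pert}(b) give
\[
\bE\tr\tilde g(K^{NP})=\sum_\sigma\bE\tr\tilde g(K_\sigma)+O\left(p^{2q}N^{d-2}\right).
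\]
Together with \eqref{comm} and \eqref{onefacet}, this proves the proposition.
\end{proof}

\section{The trace asymptotics}\label{proofs}

We now combine the results of Sections \ref{low} and \ref{high} to prove the two expansions. We then establish formula \eqref{corners} for the constant term.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Put $m=d$ in the case of Theorem \ref{main1}, and $m=d-1$ in the case of Theorem \ref{main2}. In the second case, replace the approximating polynomials $f_n(t)$ by $\frac12(f_n(t)+f_n(1-t))$. In both cases, subtract constants so that $f_n(0)=0$. Taking differences of consecutive $f_{2^j}$, we get a uniformly convergent series
\[
h=\sum_{j\geq0}b_jg_j,\qquad0\leq b_j\lesssim2^{-\gamma j}.
\]
Here $g_j$ is normalized of degree $2^j$, and it is symmetric in the second case.

Fix a small $q<\gamma/2$. Since $|g_j(t)|\lesssim\min(1,4^j|t|)\leq2^{2qj}|t|^q$ on $I$, and $\bE\|T_{NP}\|_q^q<\infty$, dominated convergence shows that $F_h(N)$ is finite and equals $\sum_jb_jF_{g_j}(N)$.

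Fix also a small $\eta>0$, and let $2^n\leq N\leq2^{n+2}$ with $n$ large. For $j\leq(1-2\eta)n$, apply Proposition \ref{lowdeg} with $R=2^{\eta n}$. It gives polynomials $E_{n,j}$ such that $F_{g_j}(N)-E_{n,j}(N)$ is smaller than any power of $2^{-n}$, uniformly in $j$. For the remaining $j$, apply Proposition \ref{bulk}, resp., Proposition \ref{surface}, and denote the resulting constants by $c_j$. Put
\begin{equation}\label{En}
E_n(N)=\sum_{j\leq(1-2\eta)n}b_jE_{n,j}(N)+N^m\sum_{j>(1-2\eta)n}b_jc_j.
\end{equation}
The second series converges because $|c_j|\lesssim2^{2qj}$, and we obtain
\[
|F_h(N)-E_n(N)|\lesssim n\,2^{(m-1)n}\sum_{j>(1-2\eta)n}2^{-(\gamma-2q)j}\lesssim n\,2^{\left(m-1-(\gamma-2q)(1-2\eta)\right)n}.
\]

It suffices to treat $\varepsilon$ so small that $(m-1-\gamma,\kappa]$ contains no integer, where $\kappa=m-1-\gamma+\varepsilon$. For $q$ and $\eta$ small enough, the last bound is $O(2^{\kappa n})$, and Lemma \ref{glue} gives the expansion. Its coefficients are determined by $F_h$, so they do not depend on $\varepsilon$. In the second case, Proposition \ref{surface} shows that $F_h(N)=O(N^{d-1})$, so that $a_d=0$.
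\end{proof}

By a \emph{corner} we mean a polyhedral cone which is not invariant under the translations along any line.

\begin{prop}\label{local}
Assume that $\gamma>d-1$ in Theorem \ref{main1}, or that $\gamma>d-2$ in Theorem \ref{main2}. Then there is a function $\beta$ on cones, depending only on $A$ and $h$ and vanishing on the cones which are not corners, such that $a_0(P)=\sum_v\beta(C_v(P))$ for every polyhedron $P$.
\end{prop}

\begin{proof}
Let $V$ be the real vector space with the corners as a basis. Let $[P]\in V$ be the sum of the corners among the cones $C_v(P)$. Suppose that $\sum_ir_i[P_i]=0$ for finitely many polyhedra $P_i$ and real numbers $r_i$.

If a cone $C$ is not a corner, then $\cS(C_\Gamma)=0$. So by Proposition \ref{count}, for every $\Gamma$, the polynomial $\sum_ir_i|(NP_i)_\Gamma\cap G|$ has zero constant term. The measure $\mu$ in \eqref{loops} does not depend on the polyhedron, and $m\geq1$ in \eqref{En}. Hence the corresponding combination of the polynomials $E_n$ also has zero constant term. Letting $n\to\infty$, we get $\sum_ir_ia_0(P_i)=0$ by Lemma \ref{glue}.

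Thus $[P]\mapsto a_0(P)$ defines a linear form on a subspace of $V$. Any extension of it to $V$ gives a function $\beta$ as required.
\end{proof}

\section{Optimality of the exponents}\label{sharp}

In this final section we prove Theorem \ref{main3}. In both examples the eigenvalues are explicit, and the traces are Riemann sums of a periodic function with one singular point. We evaluate such sums in Subsection \ref{ssriem}, and construct the projection in Subsection \ref{ssproj}.

\subsection{Riemann sums with a singularity}\label{ssriem}
Let $H(\varphi)=\sum_l\widehat H_le^{2il\varphi}$ be one of the following even $\pi$-periodic functions:
\begin{itemize}
\item $H(\varphi)=|\sin\varphi|^\gamma$, where $\gamma$ is not an even integer;
\item $H(\varphi)=h_\alpha(\sin^2(\varphi/2))$, where $\alpha\notin\{2,3,\dots\}$; in this case we put $\gamma=2\alpha$.
\end{itemize}
These functions are smooth outside $\pi\bZ$. Near $0$, each is the sum of three terms: a smooth function, a non-zero multiple of $|\varphi|^\gamma$ (of $\varphi^2\log|\varphi|$ if $\alpha=1$), and a function whose $k$-th derivatives are $O(|\varphi|^{\gamma'-k})$ for some $\gamma'>\gamma$. Away from the origin, the Fourier transform of the middle term is a non-zero multiple of $|\xi|^{-1-\gamma}$. Hence $2\widehat H_l=(\omega+o(1))|l|^{-1-\gamma}$ for some $\omega\neq0$.

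For an integer $b$ and $n\to\infty$, it follows that
\begin{equation}\label{riemann}
\sum_{j=0}^{n-1}H\left(\frac{\pi(j+b/2)}n\right)=n\sum_{r\in\bZ}(-1)^{rb}\widehat H_{rn}=n\widehat H_0+\omega n^{-\gamma}\left(\zeta_\pm+o(1)\right).
\end{equation}
Here the sign is $(-1)^b$, and
\[
\zeta_+=\sum_{r\geq1}r^{-1-\gamma}>0,\qquad\zeta_-=\sum_{r\geq1}(-1)^rr^{-1-\gamma}<0.
\]

\begin{proof}[Proof of Theorem \ref{main3}(a)]
Put $n=N+2$. The eigenvalues of $T_{NP}$ on $\ell^2(NP\cap\bZ^d)$ are $\cos(\pi j/n)$ for $1\leq j\leq n-1$, each with multiplicity $(N+1)^{d-1}$. Formula \eqref{riemann} with $b=n$ gives
\[
F_h(N)=(N+1)^{d-1}\left(n\widehat H_0-1\right)+\omega N^{d-1-\gamma}\left(\zeta_\pm+o(1)\right),
\]
with the sign $(-1)^N$. A polynomial divided by $N^{d-1-\gamma}$ cannot have different limits along the even and the odd integers. This proves the assertion.
\end{proof}

\subsection{A projection of finite range}\label{ssproj}
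Let $\delta_{x,y}$ be the standard basis of $\ell^2(\bZ^2)$ and $u_1,u_2$ that of $\bC^2$. The vectors
\[
w_{x,y}=\tfrac12(\delta_{x-1,y}-\delta_{x+1,y})\otimes u_1+\tfrac12(\delta_{x-1,y+2}+\delta_{x+1,y+2})\otimes u_2\qquad((x,y)\in\bZ^2)
\]
are orthonormal. Let $A$ be the projection onto their closed span. It is translation invariant and of finite range. For a finite set $X$, the non-zero eigenvalues of $T_X$ are those of the quadratic form
\begin{equation}\label{form}
\Big\|\chi_X\sum c_{x,y}w_{x,y}\Big\|^2=\frac14\sum_{s,y}\Big(\chi_X(s,y)|c_{s+1,y}-c_{s-1,y}|^2+\chi_X(s,y+2)|c_{s+1,y}+c_{s-1,y}|^2\Big).
\end{equation}

Regard $(s,y)$ as an edge joining the vertices $(s\pm1,y)$, and give it the \emph{weight} $\chi_X(s,y)+\chi_X(s,y+2)$. Each row $y$ then consists of two chains, according to the parity of $s$. An edge of weight $2$ contributes $\frac12(|c_{s+1,y}|^2+|c_{s-1,y}|^2)$ to \eqref{form}, so only the edges of weight $1$ couple their endpoints. Call \emph{runs} the connected components of the graph formed by all vertices and by the edges of weight $1$.

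Consider a run with $n$ vertices which is adjacent to $b\in\{0,1,2\}$ edges of weight $2$. After changing signs of the variables, the form on this run is $\frac14\sum|c_{i+1}-c_i|^2$, plus a term $\frac12|c_i|^2$ at an end vertex for each of these $b$ edges. This is one quarter of the second difference operator, with even or odd reflection at each end. Its eigenvalues are
\[
\sin^2\frac{\pi(j+b/2)}{2n},\qquad0\leq j\leq n-1.
\]
So the contribution of the run to $\tr h_\alpha(T_X)$ is exactly the sum \eqref{riemann}, with $\gamma=2\alpha$. In particular, a run with $n=1$ contributes only if $b=1$.

\begin{proof}[Proof of Theorem \ref{main3}(b)]
Let first $d=2$, and take
\[
P=\left([-1,0]\times[0,1]\right)\cup\left([0,1]\times[-1,0]\right)\cup\left([1,2]\times[0,1]\right).
\]
The row $y$ of $X=NP$ is $[0,N]$ for $-N\leq y\leq-1$. It is $[-N,2N]$ for $y=0$, and $[-N,0]\cup[N,2N]$ for $1\leq y\leq N$. For large $N$, the runs with more than one vertex are as follows.
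\[
\begin{array}{l|c|c|c}
\text{rows }y&\text{number of runs}&n+O(1)&b\\ \hline
-N-2,\ -N-1,\ N-1,\ N&12&N/2&0\\
-2&4&N/2&1\\
0&2&N/2&2\\ \hline
-1\quad(N\text{ even})&3&N/2&1,\ 2,\ 1\\
&1&3N/2&0\\ \hline
-1\quad(N\text{ odd})&2&N/2&1\\
&2&N&1
\end{array}
\]
To obtain the last entries, note that in the row $y=-1$ the edges with $-N\leq s\leq2N$ have weight $1$, except for $s=0$ and $s=N$, which have weight $2$. These two edges lie on the same chain precisely when $N$ is even.

On each parity class of $N$, the lengths of these runs are affine functions of $N$, and so is the number of runs with $n=b=1$. By \eqref{riemann}, we get
\[
S_\alpha(NP)=\ell_\pm(N)+\omega(N/2)^{-2\alpha}\left(14\zeta_++4\zeta_-+\kappa_\pm+o(1)\right),
\]
with the sign $(-1)^N$. Here $\ell_\pm$ are affine functions, and
\[
\kappa_+=2\zeta_-+(1+3^{-2\alpha})\zeta_+,\qquad\kappa_-=2\zeta_-+2^{1-2\alpha}\zeta_-.
\]
Theorem \ref{main2} forces $\ell_+=\ell_-$, whereas $\kappa_+>\kappa_-$.

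For general $d$, tensor $A$ with the identity of $\ell^2(\bZ^{d-2})$ and replace $P$ by $P\times[0,1]^{d-2}$. This multiplies the entropy by $(N+1)^{d-2}$. The result is a polynomial plus $N^{d-2-2\alpha}$ times a sequence with different limits along the even and the odd integers. We conclude as in part (a).
\end{proof}

\begin{rem}\label{cube}
For the same projection and $P=[0,1]^2$ there are eight runs with more than one vertex, all with $b=0$ and $n=N/2+O(1)$. So the entropy of the cube $[0,N]^d$ is a polynomial plus
\[
\left(2^{3+2\alpha}\omega\zeta_++o(1)\right)N^{d-2-2\alpha}.
\]
Unless $d-2-2\alpha$ is a non-negative integer, the exponent in Theorem \ref{main2} is therefore attained already on cubes. This includes the von Neumann entropy for $d=2$ and $d=3$.
\end{rem}

\end{document}
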